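# The optimal tradeoff between queueing delay and messaging in load balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs of unit mean size arrive as a Poisson process of rate $\lambda n$, with $0<\lambda<1$, and are routed on arrival to one of $n$ FIFO servers. We determine how small the expected queueing delay can be when the servers send $\alpha$ messages per job. The optimization is over all policies, with no symmetry assumption and no limit on memory, timing, or message content.

For every job size distribution with finite variance, and any side information about the sizes, we find the exact threshold $\alpha^*(\lambda)<1$ above which the delay can vanish as $n\to\infty$. Below it, the delay is bounded away from zero uniformly in $n$. Without side information, we show that the optimal delay converges, for every $\alpha>0$, to the value of a single-server problem. For exponential sizes that are not observed in advance, $\alpha^*(\lambda)$ is explicit, and the optimal limiting delay is, up to absolute constant factors,
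$$\frac{[\alpha^*(\lambda)-\alpha]^+}{1-\lambda+\sqrt{\alpha}}.$$

## 1. Introduction

A dispatcher that feeds many parallel queues does not see them. What it knows about their state comes from messages, and when jobs are short, a message can cost about as much as a job. Random routing and Round Robin use no messages, but they leave jobs waiting while other servers are idle. Join-Idle-Queue [9, 12] uses one message per job, and its queueing delay vanishes as the system grows.

Gamarnik, Tsitsiklis, and Zubeldia [6, 7] asked for the least resources with which the delay can vanish. They proved that a symmetric policy cannot achieve this with $O(\log n)$ bits of memory and $O(1)$ messages per job. Their lower bound does not apply to larger memories or to asymmetric policies, and it does not identify a critical number of messages. They conjectured that fewer than one message per job suffices when the dispatcher sees the job sizes.

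Van der Boor, Zubeldia, and Borst [5] later showed that one can go below one message per job by letting silence at agreed times signal idleness. This also explains why general lower bounds are difficult: information flows even when nothing is sent. As noted in [4], the saving appeared to be confined to low loads, and the best performance attainable with less than one message per job remained largely unknown. In this paper we determine it.

### 1.1. Our contribution

We allow the dispatcher and the servers to use unlimited memory, synchronized clocks, and shared randomness. Our results are the following.

(i) **The exact threshold for vanishing delay** (Theorem 3.1). We give a formula for the number $\alpha^*(\lambda)$ of messages per job that is necessary and sufficient. It covers general size distributions, size predictions at the dispatcher, and servers that do or do not see their workloads. For every $n$, a policy with finite delay that sends $\alpha$ messages per job delays a fraction at least $(\alpha^*(\lambda)-\alpha)/2$ of the jobs.

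(ii) **The optimal delay for every message budget** (Theorem 3.4). Without predictions, the optimal delay converges to the value of a problem with one server, and is never below that value. The limit is attained with $(1+o(1))\log_2 n$ bits of memory at the dispatcher.

(iii) **The shape of the tradeoff** (Theorem 3.5). For exponential sizes, we evaluate the limit up to absolute constants, simultaneously for all loads and budgets. For general sizes, we do so under heavy load and sparse messaging. In that regime, the delay is of order $1/(1-\lambda+\sqrt\alpha)$.

### 1.2. Outline of the paper

Section 2 collects notation, and Section 3 contains the model and the results. Section 4 compares them with known policies and bounds. The proofs are in Section 5, with some calculations deferred to two appendices. Section 6 lists open problems.

## 2. Notation

We write $[x]^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$. The indicator of an event is $\mathbf 1\{\cdot\}$, the cardinality of a set $T$ is $|T|$, and $\min\emptyset=\infty$. A subset of $[0,\infty)$ is *locally finite* if it has finitely many points in each bounded interval. Throughout,
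$$\iota\triangleq\frac{1-\lambda}{\lambda}.$$
This is the amount of server idle time per job in a stable system.

We use Kingman's bound [8]: a random walk started at zero, whose i.i.d. steps have mean $-\mu<0$ and variance $v$, has expected supremum at most $v/(2\mu)$.

## 3. Model and main results

### 3.1. Modeling assumptions

There are $n$ work-conserving servers of unit rate, each with an infinite FIFO queue that is initially empty. Jobs arrive as a Poisson process $A(t)$ of rate $\lambda n$. Each job has a *size* $S>0$ and a *label* $X$, with values in a standard Borel space. The pairs $(X,S)$ are i.i.d. and independent of the arrivals, with $\mathbb E[S]=1$ and $\operatorname{Var}(S)=\sigma^2<\infty$.

The dispatcher sees the label of an arriving job and must assign the job immediately. The case $X=S$ models known sizes, and a general $X$ models a prediction. When $X$ is constant, we say that there are *no labels*.

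A server sees the assignment times, labels, and completions of its own jobs. We consider two variants. *Blind* servers see nothing else about their jobs. *Informed* servers, as in [7], also see the size of each job when it is assigned.

We call the $l$-th job assigned to server $i$ *job $(i,l)$*. If its label is $x$, we construct its size as $G(x,U_{i,l})$, where $G(x,\cdot)$ is the conditional quantile function of $S$ and the $U_{i,l}$ are independent uniform variables. This gives the correct law, because only the label is visible before assignment.

### 3.2. A general framework for dispatching policies

The dispatcher and the servers are called *parties*. They share a clock and a random seed, which is independent of the arrivals, the labels, and the $U_{i,l}$.

To order simultaneous events, we use *epochs* $(t,r)$, ordered lexicographically, where $t$ is a time and $r\in\{0,1,\dots\}$ is a round. Arrivals and completions occur in round $0$, and actions occur in later rounds. Any party can send a message, of arbitrary content, to any set of parties, who observe it instantly. The dispatcher can also assign jobs.

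The *record* of a party is the list of its past observations and actions, with their epochs. A *policy* specifies, for each party, a measurable map from the seed and the record to the next action and its epoch. That epoch must be later than those in the record, and may be "never". The action is carried out unless the record changes at an earlier epoch. We require that, for almost every seed and labeled arrival sequence, and for all positive sizes, only finitely many actions occur in bounded time.

Let $M(t)$ be the number of messages sent by servers up to time $t$. Let $W_j$ be the time that the $j$-th arrival waits before its service starts. We define
$$\overline M=\limsup_{t\to\infty}\frac{\mathbb E[M(t)]}{\lambda nt},\qquad 
\overline W=\limsup_{t\to\infty}\frac{1}{\lambda nt}\,\mathbb E\sum_{j\le A(t)}W_j,$$
$$p(\eta)=\liminf_{t\to\infty}\frac{1}{\lambda nt}\,\mathbb E\sum_{j\le A(t)}\mathbf 1\{W_j>\eta\}.$$
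By Fatou's lemma, $\overline W\ge\int_0^\infty p(\eta)\,d\eta$. The *optimal delay* $D_n(\lambda,\alpha)$ is the infimum of $\overline W$ over all policies with $\overline M\le\alpha$.

**Remark 3.1.** Messages from the dispatcher are free, and a broadcast counts once. This only strengthens the lower bounds. The policies that we construct use neither feature, so the results are unchanged if every point-to-point message is charged. Sequential polling and communication between servers are allowed.

### 3.3. The threshold for vanishing delay

The threshold is expressed through simple rules by which a server can reveal that one job has finished. Fix a set $T\subset[0,\infty)$ of *deadlines*, measured from the start of service, and a price $\theta>0$ for idle time. A job of size $s$ ends
$$g_T(s)=\min\{u-s: u\in T,\ u\ge s\}$$
time units before the next deadline.

A blind server sends a message at every deadline at which it is still busy. When it finishes, it either says so or idles until the next deadline, whichever is cheaper. The total cost is
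$$c_{T,\theta}(s)=|T\cap[0,s)|+\big(1\wedge\theta g_T(s)\big)\qquad\text{(blind servers)}.$$
An informed server has at most one deadline. It either announces the size or stays silent and meets the deadline, at cost
$$c_{T,\theta}(s)=1\wedge\theta g_T(s),\quad |T|\le1\qquad\text{(informed servers)}.$$
In both variants, taking the infimum over the finite sets $T$ allowed, we define
$$v_\theta(x)=\inf_T\mathbb E[c_{T,\theta}(S)\mid X=x],\qquad 
m(y)=\sup_{\theta>0}\big(\mathbb E[v_\theta(X)]-\theta y\big),\qquad 
\alpha^*(\lambda)=m(\iota).$$
Moving each deadline up by at most $\eta$ adds at most $\theta\eta$ to the cost. Hence rational deadlines suffice, and $v_\theta$ is measurable. The choice $T=\emptyset$ gives $v_\theta\le1$. The function $m$ is convex and nonincreasing, with values in $[0,1]$, and is therefore continuous on $(0,\infty)$.

**Theorem 3.1** (Exact message threshold). *Fix $\lambda\in(0,1)$.*

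*(a) For every $n$ and every policy with $\overline W<\infty$,*
$$p(\eta)\ge\frac{m(\iota+\eta)-\overline M}{2}\quad\text{for all }\eta\ge0,
\qquad\text{and}\qquad
\overline W\ge\frac12\int_\iota^\infty[m(y)-\overline M]^+dy .$$
*In particular, $\inf_nD_n(\lambda,\alpha)>0$ whenever $\alpha<\alpha^*(\lambda)$.*

*(b) There is a sequence of policies with $\overline W\to0$ and $\limsup\overline M\le\alpha^*(\lambda)$ as $n\to\infty$.*

The next two statements evaluate the threshold. They are proved in Appendix A.

**Corollary 3.2.** *Let $s_{\max}(x)$ be the essential supremum of $S$ given $X=x$.*

*(a) For every $\lambda<1$, we have $\alpha^*(\lambda)<1$.*

*(b) We have $\alpha^*(\lambda)=0$ if and only if $\lambda\,\mathbb E[s_{\max}(X)]\le1$.*

*(c) Suppose that the conditional law of $S$ given $X$ is almost surely atomless. If $\lambda_n\to1$, at any speed, then every sequence of policies with $\overline W\to0$ has $\liminf\overline M\ge1$.*

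Thus one message per job is never necessary at a fixed load. It becomes necessary in heavy traffic, even with very accurate predictions, as long as the prediction errors have no atoms.

**Proposition 3.3.** *Suppose that sizes are exponential and there are no labels. Let $\tau_0\approx1.256$ be the positive root of $e^\tau=1+2\tau$, and let $\lambda_0=2/(1+2\tau_0)\approx0.569$. For blind servers,*
$$\alpha^*(\lambda)=\begin{cases}\dfrac1{e^\tau-1},\ \text{ where }\ \dfrac{1-e^{-\tau}}{\tau}=\lambda,&\text{if }\lambda\le\lambda_0,\\[3mm] 1-\dfrac{1-\lambda}{\tau_0\lambda},&\text{if }\lambda\ge\lambda_0.\end{cases}$$
*For informed servers, $\alpha^*(\lambda)=e^{-\tau}$, where $\tau>0$ solves $\tau+e^{-\tau}=1/\lambda$.*

At loads $0.5$, $0.7$, and $0.9$, blind servers need about $0.255$, $0.659$, and $0.912$ messages per job. Informed servers need about $0.159$, $0.335$, and $0.600$.

### 3.4. The optimal delay below the threshold

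A *session* is a policy, in the sense of Section 3.2, for one server and one *source*. The source replaces the dispatcher and can release a fresh job at any epoch. It sees the label of a job only upon releasing it. The server starts empty, and the source ends the session at a time when the server is almost surely empty.

Let $N$, $I$, $M$, and $L$ be the number of jobs, the idle time, the number of server messages, and the total queueing delay in a session. We require that all four have finite means and that $\mathbb E[N]>0$. The *profile* of the session is
$$(y,a,w)=\frac{(\mathbb E[I],\,\mathbb E[M],\,\mathbb E[L])}{\mathbb E[N]}.$$
For $y,\alpha>0$, let $\Phi(y,\alpha)$ be the infimum of $w$ over all profiles $(y',a,w)$ with $y'\le y$ and $a\le\alpha$.

**Theorem 3.4** (Reduction to one server). *Suppose that there are no labels. For all $\lambda\in(0,1)$ and $\alpha>0$,*
$$\lim_{n\to\infty}D_n(\lambda,\alpha)=\inf_nD_n(\lambda,\alpha)=\Phi(\iota,\alpha).$$
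*For any $k_n\to\infty$, the limit is attained by policies in which the dispatcher has no clock and stores at most $\log_2n+k_n$ bits.*

**Theorem 3.5** (Shape of the tradeoff). *Suppose that there are no labels.*

*(a) For exponential sizes and blind servers, and for all $\lambda\in(0,1)$ and $\alpha>0$,*
$$\frac1{1000}\cdot\frac{[\alpha^*(\lambda)-\alpha]^+}{1-\lambda+\sqrt\alpha}\ \le\ \Phi(\iota,\alpha)\ \le\ 12\cdot\frac{[\alpha^*(\lambda)-\alpha]^+}{1-\lambda+\sqrt\alpha}.$$

*(b) For every size distribution with $\sigma>0$, there is a $u_0>0$ such that, for both kinds of servers, and whenever $\iota/\sigma+\sqrt\alpha\le u_0$,*
$$\frac1{750}\cdot\frac{\sigma^2}{\iota+\sigma\sqrt\alpha}\ \le\ \Phi(\iota,\alpha)\ \le\ 2\cdot\frac{\sigma^2}{\iota+\sigma\sqrt\alpha}.$$

By Theorem 3.4, these lower bounds hold for every finite $n$. We have not optimized the constants.

## 4. Dispatching policies in the literature

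In this section, sizes are exponential, servers are blind, and there are no labels, unless stated otherwise.

### 4.1. Open-loop policies

Under Round Robin, each queue becomes a D/M/1 queue in the limit, with delay of order $1/(1-\lambda)$ in heavy traffic. Theorem 3.5 shows that this order can be improved if and only if $\alpha/(1-\lambda)^2\to\infty$.

### 4.2. Policies based on queries

The power-of-$d$-choices policy [11, 13] needs $d$ replies per job and has positive limiting delay. Policies with infrequent updates are studied in [3].

The closest earlier converse that we know of is due to van der Boor, Borst, and van Leeuwaarden [4]. They find the optimal throughput when servers speak only if queried, and a job is discarded unless a bound on its queue position is certain. Theorem 3.1 allows servers to initiate messages and to signal by silence, allows the dispatcher to take risks, and covers general sizes.

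### 4.3. Pull-based policies

With $\alpha<1$ messages per job and superlogarithmic memory, the policy of [6] has limiting delay $\lambda(1-\alpha)/(1-\lambda+\lambda\alpha)$. For small $\alpha$ and $\lambda\uparrow1$, this is of order $1/\alpha$, whereas the optimum is of order $1/\sqrt\alpha$.

Mendelson and Kuang [10] showed that $O(1/x^2)$ messages per job suffice to track heavily loaded queues to within an error $x$. Their result anticipates the square root on the achievability side. Theorem 3.5 shows that no policy obtains a better exponent for the delay.

### 4.4. Policies based on silence

The idea of deadlines at which silence means "idle" comes from the Join-the-Open-Queue scheme of [5]. Theorem 3.1 shows that deadlines, combined with completion messages, are optimal among all policies. Periodic deadlines alone are optimal exactly when $\lambda\le\lambda_0$.

### 4.5. Policies based on job size

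A dispatcher that sees the exact sizes and has enough memory can compute every workload. Anselmi [1] obtains vanishing delay without feedback by combining size intervals with Round Robin. Corollary 3.2(b) identifies exactly how much size information is needed for the message threshold to be zero.

### 4.6. Messages and queueing delay

The table summarizes the comparison, with $\tau$ defined by $(1-e^{-\tau})/\tau=\lambda$.

| Policy | Server messages per job | Limiting delay |
|---|---|---|
| Random | $0$ | $\lambda/(1-\lambda)$ |
| Round Robin | $0$ | $1/(e^\tau-1)$ |
| Power-of-$d$-choices | $d$ | positive |
| Join-Idle-Queue | $1$ | $0$ |
| Pull-based [6] | $\alpha<1$ | $\lambda(1-\alpha)/(1-\lambda+\lambda\alpha)$ |
| Optimal | $\alpha$ | $\Theta\big([\alpha^*(\lambda)-\alpha]^+/(1-\lambda+\sqrt\alpha)\big)$ |

The memory bound in Theorem 3.4 does not contradict [7]. Our policies are not symmetric, and their servers have clocks and memory.

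## 5. Proof of main results

The lower bounds start from the fact that only $\iota$ units of idle time are available per job (Section 5.1). In Section 5.2, we vary the size of one job while everything else is held fixed, and find that any policy pays at least as much for that job as some deadline rule. Section 5.3 applies the same idea to blocks of jobs. For the upper bounds, Section 5.4 turns any session into a policy for $n$ servers, and Section 5.5 supplies the sessions that we need.

Comparing runs that other parties cannot distinguish is a standard device in communication complexity. Pricing idle time is in the spirit of Whittle's relaxation [14], and the choice of deadlines resembles the inspection problems of [2].

### 5.1. The idle time budget

Let $Q(t)$ be the number of jobs in the system at time $t$. Let $I(t)$ be the total idle time of all servers during $[0,t]$.

**Lemma 5.1.** *If $\overline W<\infty$, then $\mathbb E[Q(t)]=o(t)$ and $\mathbb E[I(t)]/(\lambda nt)\to\iota$.*

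*Proof.* A job present at time $t$ is in service, arrived after $t-\sqrt t$, or has delay at least $\sqrt t$. Thus
$$Q(t)\le n+A(t)-A(t-\sqrt t)+t^{-1/2}\sum_{j\le A(t)}W_j,$$
and $\mathbb E[Q(t)]=O(\sqrt t)$.

For any $k$, the unfinished work $V(t)$ is at most $kQ(t)+\sum_{j\le A(t)}S_j\mathbf 1\{S_j>k\}$. Letting $t\to\infty$ and then $k\to\infty$ gives $\mathbb E[V(t)]=o(t)$. The claim follows from $I(t)=nt-\sum_{j\le A(t)}S_j+V(t)$. ∎

### 5.2. Lower bound on the cost of one job

Fix $\theta>0$ and $\eta\ge0$. The *successor* of job $(i,l)$ is job $(i,l+1)$. We charge job $(i,l)$ the amount
$$C=M'+\theta I'+2\cdot\mathbf 1\{W'>\eta\}.$$
Here $W'$ is the delay of the successor, and $I'$ is the idle time of server $i$ between the two jobs. The term $M'$ counts the messages of server $i$ in an interval of epochs that is open on the left and closed on the right:

- for blind servers, from the start of service of the job to that of its successor;
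- for informed servers, from the assignment of the job to that of its successor.

These intervals are disjoint for different jobs at the same server. If there is no successor, we set $C=\infty$.

**Lemma 5.2.** *Fix the seed, the labeled arrivals, and all uniform variables other than $U_{i,l}$. Suppose that job $(i,l)$ exists. Then there is a locally finite set $T$, with $|T|\le1$ for informed servers, such that for every size $s$ of this job,*
$$c_{T,\theta}(s)\le C+\theta\eta .$$

*Proof.* The existence of the job, its arrival time, its label, and the time $b$ at which its service starts do not depend on $s$. We only need to consider values of $s$ for which a successor exists.

*Informed servers.* Consider the *muted run*, in which no message sent by server $i$ after the assignment of the job is delivered. In that run, the behavior of the other parties does not depend on $s$. Let $b+z$ be the time at which it assigns the successor, with $z=\infty$ if it never does. Take $T=\{[z+\eta]^+\}$, or $T=\emptyset$ if $z=\infty$.

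If $M'\ge1$, then $c_{T,\theta}(s)\le1\le C$. If $M'=0$, the actual and muted runs agree up to the assignment of the successor. Hence $I'=[z-s]^+$ and $W'=[s-z]^+$. For $s>z+\eta$ we get $C\ge2$. For $s\le z+\eta$ we get $c_{T,\theta}(s)\le\theta(z+\eta-s)\le\theta I'+\theta\eta$.

*Blind servers.* Consider the *endless run*, in which the job never finishes. Since the server is blind, this run agrees with the run for size $s$ at all times before $b+s$. In particular, it has finitely many actions in bounded time.

Let $T_0$ be the set of $u>0$ such that server $i$ sends a message at time $b+u$ in the endless run. Let $z\in[0,\infty]$ be the least value such that this run assigns the successor by time $b+z$. Take
$$T=\big(T_0\cap[0,z)\big)\cup\{z+\eta\},$$
omitting the last point if $z=\infty$. There are two cases.

*Case 1: $s>z$.* The actual run also assigns the successor by time $b+z$. So $W'\ge s-z$ and $M'\ge|T_0\cap[0,z)|$. If $s\le z+\eta$, then $c_{T,\theta}(s)\le M'+\theta\eta$. Otherwise $W'>\eta$, and $c_{T,\theta}(s)\le M'+2\le C$.

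*Case 2: $s\le z$.* The successor is assigned after the completion epoch, so it is assigned and started at time $b+s+I'$. The messages sent before time $b+s$ contribute at least $|T\cap[0,s)|$ to $M'$. If server $i$ sends another message by the epoch of that assignment, then $M'\ge c_{T,\theta}(s)$.

Suppose that it does not, and let $e=\min\{u\in T_0\cup\{z\}:u\ge s\}$. We claim that $s+I'\ge e$. If not, then server $i$ is silent in both runs from time $b+s$ up to the epoch of the actual assignment. All other parties then have the same records in the two runs. So the endless run also assigns the successor at time $b+s+I'<b+z$, contradicting the definition of $z$.

Therefore $g_T(s)\le e+\eta-s\le I'+\eta$, and $c_{T,\theta}(s)\le M'+\theta I'+\theta\eta$. ∎

To control the jobs near the end of a time horizon, we cap the charges.

**Lemma 5.3.** *For every $T$ as in Lemma 5.2 and every integer $k\ge2$,*
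$$\mathbb E[c_{T,\theta}(S)\wedge k\mid X=x]\ge v_\theta(x)-1/k.$$

*Proof.* If $|T|<k$, the cap has no effect. Otherwise the servers are blind. Let $T'$ consist of the first $k-1$ points of $T$, and let $u$ be the last of them. For $s\le u$, we have $c_{T',\theta}(s)=c_{T,\theta}(s)\wedge k$. For $s>u$, we have $c_{T',\theta}(s)=k$ and $c_{T,\theta}(s)\ge k-1$. Hence $c_{T,\theta}\wedge k\ge(1-1/k)c_{T',\theta}$. The claim follows because $v_\theta\le1$. ∎

*Proof of Theorem 3.1(a).* Whether job $(i,l)$ arrives by time $t$, its label, and its set $T$ are all independent of $U_{i,l}$. Integrating over $U_{i,l}$ and summing over $(i,l)$, the two lemmas give
$$\mathbb E\sum_{j\le A(t)}(C_j\wedge k)\ge\lambda nt\big(\mathbb E[v_\theta(X)]-\theta\eta-1/k\big).$$
At most $n+Q(t)$ of these jobs lack a successor that has started service by time $t$. Therefore
$$\sum_{j\le A(t)}(C_j\wedge k)\le M(t)+\theta I(t)+2\sum_{j\le A(t)}\mathbf 1\{W_j>\eta\}+k\big(n+Q(t)\big).$$
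Take expectations, divide by $\lambda nt$, and let $t\to\infty$ along a sequence that attains $p(\eta)$. By Lemma 5.1,
$$\mathbb E[v_\theta(X)]-\theta(\iota+\eta)-1/k\le\overline M+2p(\eta).$$
Letting $k\to\infty$ and taking the supremum over $\theta$ proves the first inequality. Integrating over $\eta$ proves the second. The last assertion follows from the continuity of $m$. ∎

### 5.3. Lower bound for a block of jobs

Let $q_k(\ell)=\sup_x\mathbb P(S_1+\dots+S_k\in[x,x+\ell])$, where the $S_j$ are independent job sizes.

**Proposition 5.4.** *Suppose that there are no labels and $\overline W<\infty$. For both kinds of servers, all $k\ge1$, and all $\eta>0$,*
$$p(\eta)\ge1-q_k(2\eta)-k\overline M-k\iota/\eta .$$

*Proof.* Consider the block of jobs $(i,l),\dots,(i,l+k-1)$. Condition on all the randomness except their sizes, whose sum we call $\Sigma$. Suppose that job $(i,l)$ exists, and let $b$ be the time its service starts. Mute server $i$ after the assignment of this job, and let $b+z$ be the time at which the muted run assigns job $(i,l+k)$. Neither $b$ nor $z$ depends on the sizes in the block.

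Suppose that, in the actual run, job $(i,l+k)$ exists and server $i$ is silent between the two assignments. Then that job is assigned at time $b+z$. Its delay is $W'=\Sigma+I'-z$, where $I'$ is the idle time of the server between the two assignments. If $W'\le\eta$ and $I'\le\eta$, then $|\Sigma-z|\le\eta$.

Hence, with conditional probability at least $1-q_k(2\eta)$, one of the following holds: job $(i,l+k)$ does not exist, a message is sent, $I'>\eta$, or $W'>\eta$.

Now sum over the jobs $(i,l)$ that arrive by time $t$. For all but at most $kn$ of them, job $(i,l+k)$ also arrives by time $t$. Each message and each idle instant belongs to at most $k$ blocks. Thus
$$\lambda nt\big(1-q_k(2\eta)\big)\le kn+k\,\mathbb E[M(t)]+\frac k\eta\,\mathbb E[I(t)]+\mathbb E\sum_{j\le A(t)}\mathbf 1\{W_j>\eta\}.$$
Lemma 5.1 completes the proof. ∎

### 5.4. From one server to many

**Proposition 5.5.** *Suppose that some session has profile $(y,a,w)$ with $y<\iota$. Then, for every $\epsilon>0$ and all large enough $n$, there is a policy with $\overline M\le a+\epsilon$ and $\overline W\le w+\epsilon$.*

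A source can release a job whenever it wishes, but a dispatcher must wait for arrivals. We let each server run sessions on a virtual queue, independently of the arrival times, and match real jobs to virtual ones. The virtual clock stops during a match, which is similar to the pausing of servers in [4].

*Proof.* Choose $\delta\in(0,1/2)$ with $\lambda(1+y+5\delta)<1$, and a large integer $K$. Let $H=J\delta$ be the smallest multiple of $\delta$ that is at least $K(1+y+5\delta)$. Time is divided into *windows* of length $\delta$.

There are $n_1$ *main* servers, where $n_1$ is a multiple of $J$ chosen below. The others are *reserve* servers. Main server $i$ operates in *frames* of length $H$, which start at the times $(i+rJ)\delta$, $r\in\mathbb Z$. The part of a frame before time zero is simulated from the seed, as if there were no arrivals.

**The policy.** In each frame, a main server and the dispatcher play independent copies of the session, one after another, on a virtual queue that starts empty. The dispatcher plays the source. The server can compute all actions of the source, so the dispatcher sends no messages.

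When the source is about to make its $l$-th release of the frame, the virtual clock stops, and the server holds a *token* for the next full window. At the end of that window, the virtual job is released and the clock restarts. The token is issued only if its window ends by time
$$t_l=H-2\delta K-(K-l+1),\tag{5.1}$$
measured from the start of the frame. Play stops when this condition fails, when $K$ jobs have been released, or when the frame ends.

An arriving job is sent to a server with an unused token for the current window, chosen without looking at the label. If there is none, the job goes to a uniformly random reserve server.

The virtual job of an unused token has its label and size drawn from the seed. The virtual job of a used token has the label of the real job. Its size depends on the type of the frame.

- A frame is *punctual* if the real queue is empty when it starts. The virtual job then has the size of the real job.
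- Otherwise the frame is *late*. The virtual size is then drawn from the seed, according to its conditional law given the label.

In a punctual frame, the real jobs are a subsequence of the virtual ones. Each arrives no later than its virtual copy, and real service never pauses. By induction, each real job has at all times received at least as much service as its copy. Hence even a blind server can tell when a virtual job finishes. Moreover, the work ahead of a real job when it arrives is at most the work in the stopped virtual queue. So its delay is at most the delay of its copy in the session.

**Independence.** In all cases, a virtual job is a fresh sample of $(X,S)$. We can therefore construct the system by attaching an independent triple $(X,U,U')$ to each main server, frame, and index $l\le K$. The virtual size is $G(X,U)$. The real size, if the token is used, is $G(X,U)$ in a punctual frame and $G(X,U')$ in a late one. Thus the virtual plays are i.i.d. over servers and frames, and are independent of the arrival times.

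**One frame.** In this step, $o(1)$ refers to $K\to\infty$. Let $\nu$ be the number of sessions needed to release $K$ jobs, and let $I_K$ be their total idle time. The elementary renewal theorem gives $\mathbb E[\nu]/K\to1/\mathbb E[N]$. By Wald's identity, a frame has at most $K(a+o(1))$ expected messages and at most $K(w+o(1))$ expected total virtual delay. The strong law gives $I_K/K\to y$ almost surely.

Each stop of the clock lasts at most $2\delta$. So the $l$-th token window ends by time $\sum_{j<l}S_j+I_K+2\delta K$, where the $S_j$ are the virtual sizes. By (5.1), all $K$ tokens are issued if
$$\max_{l\le K}\sum_{j<l}(S_j-1)+I_K\le K(y+\delta).$$
This event has probability $1-o(1)$. Hence the expected number of tokens in a frame is $\kappa=K(1-o(1))$.

**The whole system.** Let $n_1$ be the smallest multiple of $J$ that is at least $\lambda nH/\kappa$. For large $K$ we have $\lambda H/\kappa<1$, so a positive fraction of the servers are in reserve. The frames are evenly staggered. Therefore the number of tokens in a window is a sum of $n_1$ independent indicators, with mean
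$$n_1\kappa/J\ge\lambda n\delta.\tag{5.2}$$
The right-hand side is the mean number of arrivals in a window. The two remaining sources of delay are bounded in Appendix B.

**Lemma 5.6.** *(a) For each frame of a main server, the expected total delay of its jobs on the event that the frame is late is $o(K)$ as $K\to\infty$, uniformly over frames and over $n$.*

*(b) For fixed large $K$, the expected total delay of the jobs sent to a given reserve server in a window tends to zero as $n\to\infty$, uniformly over windows.*

Frames start at total rate $n_1/H\sim\lambda n/\kappa$. Consequently,
$$\limsup_{n\to\infty}\overline M\le\frac{K(a+o(1))}{\kappa},\qquad\limsup_{n\to\infty}\overline W\le\frac{K(w+o(1))}{\kappa}.$$
Taking $K$ large proves the proposition. ∎

### 5.5. Three kinds of sessions

The set of profiles is convex, because the seed can choose between two sessions with arbitrary probabilities. Hence $\Phi$ is convex. It is also nonincreasing in each argument.

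**Lemma 5.7** (Deadlines). *For all $y,\epsilon>0$, some session has profile $(y',a,0)$ with $y'\le y$ and $a\le m(y)+\epsilon$.*

*Proof.* Release one job, choose $T$ as a function of its label, and let the server follow the rule of Section 3.3. With a blind server, the source ends the session at a completion message or at the first silent deadline. With an informed server, it ends the session at the announced completion time, or at the deadline if nothing was announced.

In both cases $L=0$ and $M+\theta I=c_{T,\theta}(S)$. There are countably many finite sets of rational deadlines, so we can choose $T$ measurably with $\mathbb E[M+\theta I]$ arbitrarily close to $\mathbb E[v_\theta(X)]$.

For $y\ge0$, let $f(y)\le1$ be the infimum of $a$ over profiles $(y',a,0)$ with $y'\le y$. This function is convex and nonincreasing. Let $-\theta_0\le0$ be a subgradient at $y>0$. For every $\theta>\theta_0$,
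$$f(y)+\theta_0y\le\inf_{y'\ge0}\big(f(y')+\theta y'\big)\le\mathbb E[v_\theta(X)]\le m(y)+\theta y.$$
Letting $\theta\downarrow\theta_0$ gives $f(y)\le m(y)$. ∎

**Lemma 5.8** (Refilling). *For all $y,\alpha>0$, we have $\Phi(y,\alpha)\le\sigma\sqrt{1+1/\alpha}$. In particular, $\Phi$ is finite, and hence continuous, on $(0,\infty)^2$.*

*Proof.* Fix $\mu>0$ and let $x=\mu/\alpha$. The source releases job $l$ at time $[(l-1)(1+\mu)-x]^+$. This is an initial batch followed by a slow stream. When the server first becomes empty, it sends one message and the session ends, before any release planned for the same instant. There is no idle time.

Let $Z_l=x+\sum_{j\le l}(S_j-1-\mu)$. Then $N=\min\{l:Z_l\le0\}$, which has finite mean. Wald's identity gives $\mathbb E[N]\ge x/\mu=1/\alpha$, so $a\le\alpha$.

For $l<N$, job $l+1$ waits at most $Z_l$. The conditional mean of $Z_{l+1}^2-Z_l^2$ is $-2\mu Z_l+\sigma^2+\mu^2$. Summing over $l<N\wedge k$ and letting $k\to\infty$, we obtain
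$$2\mu\,\mathbb E[L]\le x^2+(\sigma^2+\mu^2)\,\mathbb E[N].$$
Therefore $w\le\mu(1+1/\alpha)/2+\sigma^2/(2\mu)$. The infimum over $\mu$ is the stated bound. ∎

**Lemma 5.9** (Periodic releases). *Let $w_0(y)$ be the stationary mean delay of the D/G/1 queue with interarrival time $1+y$. For all $\alpha>0$, we have $\Phi(y,\alpha)\le w_0(y)\le\sigma^2/(2y)$.*

*Proof.* Release $k$ jobs at spacing $1+y$, and let the server send one message when the last is finished. Each job has mean delay at most $w_0(y)$. The idle time is $(k-1)(1+y)+W_k-\sum_{j<k}S_j$, with mean at most $ky+w_0(y)$. Thus $\Phi(y+w_0(y)/k,\alpha)\le w_0(y)$ for $k\ge1/\alpha$. Now let $k\to\infty$. The second inequality is Kingman's bound. ∎

### 5.6. Completing the proofs

*Proof of Theorem 3.1(b).* Given $\epsilon>0$, choose $y\in(0,\iota)$ with $m(y)\le m(\iota)+\epsilon$. Lemma 5.7 and Proposition 5.5 give, for all large $n$, a policy with $\overline M\le\alpha^*(\lambda)+3\epsilon$ and $\overline W\le\epsilon$. Let $\epsilon$ decrease to zero slowly with $n$. ∎

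*Proof of Theorem 3.4.* By continuity of $\Phi$, there are profiles with $y<\iota$, $a<\alpha$, and $w$ at most $\Phi(\iota,\alpha)$ plus any given positive amount. Proposition 5.5 then gives $\limsup_nD_n(\lambda,\alpha)\le\Phi(\iota,\alpha)$.

For the converse, fix $n$, a policy with $\overline M\le\alpha$ and $\overline W<\infty$, and a time $t$. We build a session. Its server plays a uniformly chosen server of the $n$-server system. Its source simulates the arrivals, the dispatcher, and all other servers. After time $t$ the simulation stops. The server then sends one message as soon as it is empty, and the session ends.

This session has $\mathbb E[N]=\lambda t$, and its profile is
$$\frac1{\lambda nt}\Big(\mathbb E[I(t)],\ \ \mathbb E[M(t)]+n,\ \ \mathbb E\sum_{j\le A(t)}W_j\Big).$$
Letting $t\to\infty$, Lemma 5.1 and the continuity of $\Phi$ give $\Phi(\iota,\alpha)\le\overline W$.

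It remains to reduce the dispatcher's memory. The proof of Proposition 5.5 uses only that the arrivals in different windows are independent, with Poisson counts of mean $\lambda\delta$ per server. Their positions inside a window play no role. Partition the servers into groups of sizes between $k$ and $2k$, where $k$ is a large constant. Split each window into subwindows, with lengths proportional to the group sizes. Each group receives the arrivals of its own subwindow and runs the policy of Proposition 5.5.

One member of each group plays the sources, and receives the group's messages in place of the dispatcher. At the start of the group's subwindow, it sends the dispatcher one bit per member, marking the tokens. The dispatcher stores only these bits and the identity of the group, and it clears a bit when the token is used.

This requires at most $\lceil\log_2n\rceil+2k$ bits, and adds at most $1/(\lambda k\delta)$ messages per job. Letting $\epsilon\to0$ and $k\to\infty$ slowly with $n$ completes the proof. ∎

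*Proof of Theorem 3.5(b).* We use the inequality $\min\{a/b,\,c/d\}\le(a+c)/(b+d)$ for positive numbers. For $\alpha\le1$, Lemmas 5.8 and 5.9 give
$$\Phi(\iota,\alpha)\le\min\Big\{\frac{\sigma^2}{2\iota},\frac{\sqrt2\,\sigma^2}{\sigma\sqrt\alpha}\Big\}\le\frac{2\sigma^2}{\iota+\sigma\sqrt\alpha}.$$

For the lower bound, let $u=\iota/\sigma+\sqrt\alpha$, $k=\lfloor(32u)^{-2}\rfloor$, and $\eta=\sigma\sqrt k/8$. Suppose that
$$k\ge1\qquad\text{and}\qquad q_k(\sigma\sqrt k/4)\le1/4.\tag{5.3}$$
Distribution functions converge uniformly in the central limit theorem, so (5.3) holds for all small enough $u$.

We have $k\alpha\le1/1024$ and $k\iota/\eta\le1/4$. By Proposition 5.4, every policy with $\overline M\le\alpha$ and finite delay has $p(\eta)\ge0.499$. Since $\sqrt k\ge1/(32\sqrt2\,u)$, it has $\overline W\ge\eta\,p(\eta)\ge\sigma/(750u)$. By Theorem 3.4,
$$\Phi(\iota,\alpha)\ge\frac{\sigma}{750\,u}.\tag{5.4}$$
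This is the claimed bound. ∎

*Proof of Theorem 3.5(a).* Write $\alpha^*=\alpha^*(\lambda)$, which lies in $(0,1)$ by Proposition 3.3. Let $\rho=1-\lambda+\sqrt\alpha$. Lemma 5.7 and continuity give $\Phi(\iota,\alpha^*)=0$. We may therefore assume that $\alpha<\alpha^*$.

*Lower bound.* Blind servers and exponential sizes imply that a job assigned to a busy server has conditional expected delay at least one. Hence $\overline W\ge p(0)$. Theorems 3.1(a) and 3.4 then give $\Phi(\iota,\alpha)\ge(\alpha^*-\alpha)/2$. This suffices if $\rho>1/33$.

If $\rho\le1/33$, then $u\le33\rho/32\le1/32$, so $k\ge1$. By Stirling's inequality, the density of a sum of $k$ unit exponentials is at most $1/\sqrt k$. Thus (5.3) holds, and (5.4) gives $\Phi(\iota,\alpha)\ge1/(1000\rho)$.

*Upper bound.* By convexity, for $0<\beta<\alpha$,
$$\Phi(\iota,\alpha)\le\frac{\alpha^*-\alpha}{\alpha^*-\beta}\,\Phi(\iota,\beta).\tag{5.5}$$
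The mean D/M/1 delay is $w_0(\iota)=z/(1-z)$, where $z\in(0,1)$ solves $z=e^{-(1-z)/\lambda}$. Substituting $z=e^{-\tau}$ and comparing with Proposition 3.3 shows that $w_0(\iota)=\alpha^*$ when $\lambda\le\lambda_0$. In that case, Lemma 5.9 and (5.5) with $\beta\downarrow0$ give $\Phi(\iota,\alpha)\le\alpha^*-\alpha\le2(\alpha^*-\alpha)/\rho$.

When $\lambda\ge\lambda_0$, we have $\alpha^*\ge1/(2\tau_0)$. Taking $\beta=\alpha/2$ in (5.5), and using Lemmas 5.8 and 5.9,
$$\Phi(\iota,\alpha)\le4\tau_0(\alpha^*-\alpha)\min\Big\{\frac1{2(1-\lambda)},\frac{\sqrt3}{\sqrt\alpha}\Big\}\le4\tau_0\Big(\frac12+\sqrt3\Big)\frac{\alpha^*-\alpha}{\rho}.$$
The constant is less than $12$. ∎

## 6. Conclusions and future work

We found the exact number of messages per job needed for vanishing queueing delay, over all dispatching policies. Below that number, and in the absence of labels, we reduced the optimal limiting delay to a single-server problem. For exponential sizes and blind servers, we evaluated it up to absolute constants.

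Three questions remain open.

(i) We have no closed form for $\Phi$ where it is positive. In particular, we do not know the sharp constant in the $1/\sqrt\alpha$ law.

(ii) Our lower bounds hold for every $n$, but our policies are analyzed with $\lambda$ fixed and $n\to\infty$. Matching upper bounds when $\lambda$ approaches one quickly with $n$ would require a different construction.

(iii) Signaling by silence relies on accurate clocks and reliable delivery. It would be useful to know how the threshold changes when messages can be lost or delayed.

## Appendix A. Evaluation of the threshold

*Proof of Corollary 3.2.* (a) The set $T=\{\tau\}$ gives $\mathbb E[v_\theta(X)]\le2\,\mathbb P(S>\tau)+\theta\tau$. Hence $m(\tau)\le2\,\mathbb P(S>\tau)$, which tends to zero. Since $m$ is convex and $m(0)\le1$, we have $m(y)<1$ for all $y>0$.

(b) By definition, $\alpha^*(\lambda)=0$ if and only if $\sup_\theta\mathbb E[v_\theta(X)]/\theta\le\iota$. It suffices to show that this supremum equals $\mathbb E[s_{\max}(X)]-1$. When $s_{\max}(x)$ is finite, the set $T=\{s_{\max}(x)\}$ gives $v_\theta(x)/\theta\le s_{\max}(x)-\mathbb E[S\mid X=x]$. This proves one inequality.

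For the other, fix $0<b<s_{\max}(x)$ and $\theta\le1/b$. If $T$ has a point in $[0,b]$, its expected cost is at least $\mathbb P(S>b\mid X=x)>0$. Otherwise its expected cost is at least $\theta(b-\mathbb E[S\mid X=x])$. Thus
$$\liminf_{\theta\downarrow0}v_\theta(x)/\theta\ge s_{\max}(x)-\mathbb E[S\mid X=x],$$
and Fatou's lemma applies.

(c) The cost is at least one unless $T$ is nonempty and $s\in[\tau-1/\theta,\tau]$, where $\tau=\min T$. Hence
$$v_\theta(x)\ge1-\sup_\tau\mathbb P\big(S\in[\tau-1/\theta,\tau]\mid X=x\big).$$
For an atomless law, this tends to one as $\theta\to\infty$. It follows that $m(y)\to1$ as $y\downarrow0$. The integral bound in Theorem 3.1(a) now gives the claim. ∎

*Proof of Proposition 3.3.* For blind servers, define
$$y(\tau)=\frac{\tau}{1-e^{-\tau}}-1,\qquad a(\tau)=\frac1{e^\tau-1},\qquad\psi(\tau)=a(\tau)+\theta y(\tau).$$
We claim that $v_\theta=v$, where $v=1\wedge\inf_{\tau>0}\psi(\tau)$. The sets $\emptyset$ and $\{\tau,2\tau,\dots,k\tau\}$, with $k\to\infty$, show that $v_\theta\le v$.

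For the reverse inequality, we use induction on $|T|$. The empty set costs one, and a deadline at zero only adds to the cost. So let $\tau=\min T>0$ and $r=\tau\wedge(1/\theta)$. Let $c'\ge v$ be the expected cost of the remaining deadlines, shifted back by $\tau$. By memorylessness,
$$\mathbb E[c_{T,\theta}(S)]=1-e^{-(\tau-r)}+e^{-(\tau-r)}\Big[\theta(r-1+e^{-r})+e^{-r}(1+c')\Big].\tag{A.1}$$
The bracket equals $(1-e^{-r})\psi(r)+e^{-r}c'$. Thus (A.1) is a convex combination of $1$, $\psi(r)$, and $c'$, and is at least $v$.

It follows that $m$ is the lower convex envelope of the point $(0,1)$ and the decreasing curve $(y(\tau),a(\tau))$. The slope of the curve is $-1/(e^\tau-1-\tau)$, which increases with $\tau$, so the curve is convex. Its tangent at $\tau$ meets the vertical axis at height $\tau/(e^\tau-1-\tau)$. This height equals one exactly at $\tau_0$, where the slope is $-1/\tau_0$.

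Hence $m(y)=1-y/\tau_0$ for $y\le y(\tau_0)=\tau_0-1/2$, and $m$ follows the curve afterwards. Setting $y=\iota$ gives the formula.

For informed servers, (A.1) holds with $c'=0$. Therefore
$$v_\theta=\inf_{\tau\ge0}\big[\theta(\tau-1+e^{-\tau})+e^{-\tau}\big].$$
The curve $(\tau-1+e^{-\tau},\,e^{-\tau})$ has the increasing slope $-1/(e^\tau-1)$, so it is the graph of $m$. ∎

## Appendix B. Proof of Lemma 5.6

**(a)** Fix a main server and a frame. Let $B$ and $B'$ be the real workloads at its start and end. Let $\tilde S_1,\dots,\tilde S_K$ be the real sizes attached to the frame in Section 5.4, whether or not the tokens are issued and used. They are i.i.d. and independent of the past. Put
$$d=\delta K,\qquad\Delta=\max_{1\le l\le K+1}\sum_{j=l}^K(\tilde S_j-1),\qquad\Gamma=\lfloor\Delta/d\rfloor .$$
The job matched to token $l$, if any, arrives by time $t_l$. Since $H\ge K+2d$, equation (5.1) gives
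$$B'\le\max\Big\{0,\ B+\sum_{j=1}^K\tilde S_j-H,\ \max_{l\le K}\Big(\sum_{j=l}^K\tilde S_j-(H-t_l)\Big)\Big\}\le[B+\Delta-2d]^+ .$$
Moreover, $\Delta-2d\le d(\Gamma-1)$. Hence the workload at the start of the $r$-th frame is at most $dZ_r$, where $Z_0=0$ and
$$Z_{r+1}=[Z_r+\Gamma_r-1]^+,$$
with $\Gamma_r$ i.i.d. copies of $\Gamma$.

The family $\Delta^2/K$ is uniformly integrable. To see this, write $S-1$ as a bounded centered variable plus a centered variable of arbitrarily small variance. Then apply Doob's $L^4$ inequality to the first part and his $L^2$ inequality to the second. Consequently,
$$\mathbb E[\Gamma]\le\mathbb E[\Gamma^2]\le d^{-2}\,\mathbb E\big[\Delta^2\mathbf 1\{\Delta\ge d\}\big]=o(1/K).$$
The discrete-time queue $Z_r$ increases stochastically to its stationary law, whose mean is $\mathbb E[\Gamma(\Gamma-1)]/(2(1-\mathbb E[\Gamma]))$. Thus $\sup_r\mathbb E[Z_r]=o(1/K)$.

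A frame has at most $K$ jobs, and each waits at most $B+\sum_j\tilde S_j$. The expected total delay on the event $\{B>0\}$ is therefore at most
$$K\big(\mathbb E[B]+K\,\mathbb P(B>0)\big)\le K(d+K)\sup_r\mathbb E[Z_r]=o(K).$$

**(b)** Let $O_r$ be the number of jobs sent to the reserve in window $r$. It is the positive part of the number of arrivals minus the number of tokens. By (5.2), this difference has nonpositive mean, and its variance is at most $2n$. Hence $\mathbb E[O_r^2]\le2n$.

Fix one of the $n_2=\Theta(n)$ reserve servers. Let $N_r$ and $Y_r$ be the number of jobs and the work that it receives in window $r$. As $n\to\infty$,
$$\mathbb E[N_r^2]\le\frac{\mathbb E[O_r]}{n_2}+\frac{\mathbb E[O_r^2]}{n_2^2}\to0,\qquad\mathbb E[Y_r^2]\le(1+\sigma^2)\,\mathbb E[N_r^2]\to0 .$$
The pairs $(N_r,Y_r)$ are identically distributed. A frame spans $J$ windows, so $(N_r,Y_r)$ is independent of the input to this server up to the end of window $r-J$.

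The workload $V_r$ at the end of window $r$ satisfies $V_r\le[V_{r-1}-\delta]^++Y_r$. Therefore
$$V_r\le\delta+\max_{k\ge0}\sum_{r-k<j\le r}(Y_j-\delta),$$
where windows before time zero carry no work. Split the sum according to $j$ modulo $J$. Within each class, the terms from time zero onward are i.i.d., so Kingman's bound gives
$$\mathbb E[V_r]\le\delta+\frac{J\operatorname{Var}(Y_r)}{2(\delta-\mathbb E[Y_r])}\le1$$
for all large $n$.

A job arriving in window $r$ waits at most $V_{r-J}+Y_{r-J+1}+\dots+Y_r$, and $N_r$ is independent of $V_{r-J}$. By the Cauchy–Schwarz inequality, the expected total delay in the window is at most
$$\mathbb E[N_r]+J\sqrt{\mathbb E[N_r^2]\,\mathbb E[Y_r^2]},$$
which tends to zero. ∎
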